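# On the singular limit problem in nonlocal transport equations: Entropy admissibility for the Leray–Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Leray–Burgers equation $\partial_tu+(\gamma_\eta*u)\,\partial_xu=0$ transports a function by a symmetric average of itself. Bhat and Fetecau observed numerically, and Norgard and Mohseni conjectured for continuous data, that its solutions tend to the entropy solution of Burgers' equation as the width $\eta$ of the kernel vanishes. We prove this for the exponential (Helmholtz) kernel, for all bounded continuous data and all times. For bounded data with one-sided limits, convergence holds exactly when there is no upward jump. If the datum is filtered too, it holds for every bounded datum. For a class of kernels containing the Gaussian and the standard mollifier, we prove convergence for all bounded one-sided Lipschitz data, with local $L^2$ rate $\sqrt{\eta\log(1/\eta)}$.

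## 1. Introduction and problem setup

Smoothing the transporting velocity is a regularization that goes back to Leray [17] and is now common in turbulence modeling. Its simplest test in the presence of shocks is Burgers' equation, where it leads to the *Leray–Burgers*, or *convectively filtered Burgers*, equation [1, 18]. Characteristics no longer cross, and the range and total variation of the datum are preserved. As there is no viscosity, it is unclear whether the physical shocks are recovered when the smoothing is removed.

Bhat and Fetecau [1] raised this question in 2006 for the exponential kernel. They showed that limits are weak solutions and gave numerical evidence for Oleĭnik's entropy inequality. In [2] they treated Riemann data and found that an upward jump persists unless it is mollified. Norgard and Mohseni [19] obtained the entropy solution for bell-shaped $C^1$ data. They conjectured the same for all continuous data and proposed to smooth discontinuous ones. Coron, Keimer and Pflug [11] proved admissibility for specific quasi-concave and quasi-convex data. More recently, Ghoshal, Venkatesh and Wiedemann [14] proved convergence for Lipschitz data up to the first shock, and for special discontinuous data.

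Much more is known for conservative traffic models with one-sided kernels. There, admissibility was established in [3, 9] and Oleĭnik-type estimates in [5, 8]. Merely bounded data were reached through compensated compactness [7] and viscosity solutions [16]. A central device, introduced in [6] and extended to lane-changing systems by Chiarello and Keimer [4], uses an exponential kernel to eliminate the density. One then differentiates the resulting equation for the nonlocal term.

For the Leray–Burgers equation, however, we know of no result covering general data after shocks have formed, even smooth data. The entropy inequalities and comparison principles of the traffic models have no direct counterpart, because the inadmissible jump $\operatorname{sgn}x$ is a stationary solution for every $\eta$. In this paper we justify the limit

$$
\partial_tu+(\gamma_\eta*u)\,\partial_xu=0\quad\xrightarrow{\ \eta\to0\ }\quad\partial_tu+\partial_x\big(\tfrac12u^2\big)=0
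$$

in the entropy sense, on every finite time interval, in two settings.

- **Exponential kernel.** Among bounded data with one-sided limits, convergence holds if and only if no jump is upward (Corollary 4.9). This answers the question of [1] and proves the conjecture of [19] for this kernel. Filtering the datum gives convergence for all of $L^\infty$ (Corollary 4.10).
- **General kernels** as in Assumption 1. Convergence holds, with a rate, for all bounded one-sided Lipschitz data (Theorem 4.11). It also holds for generic bounded uniformly continuous data (Corollary 4.12). For these kernels we do not reach every continuous datum.

Our starting point is the device of [4, 6]. The symmetric exponential average $W$ is the mean of the operator used there and its mirror image, and $u=W-\eta^2\partial_x^2W$ closes the equation for $\partial_xW$. In [4] the corresponding equation is estimated in $L^1$. We use its sign: a characteristic that has begun to be compressed never expands again. Expanding regions therefore inherit the one-sided regularity of the datum. For other kernels, an inequality between $\gamma$ and $\gamma'$ replaces the exponential identity, and we propagate a one-sided bound corrected by the accumulated compression.

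Section 2 states the two problems, and Section 3 contains well-posedness and two technical lemmas. In Section 4 we derive the one-sided bounds and pass to the limit. Section 5 gives examples concerning sharpness, and Section 6 lists what remains open.

## 2. The model and fundamental assumptions

Fix $T,m>0$ and set $\Omega_T:=[0,T]\times\mathbb R$. We write $a^+:=\max\{a,0\}$. All convolutions are in space.

**Assumption 1 (Kernel and data).**

- **Kernel:** $\gamma:\mathbb R\to\mathbb R_{\ge0}$ is even, Lipschitz and nonincreasing on $[0,\infty)$, with $\int\gamma=1$ and $\gamma'\in BV(\mathbb R)$. For some $\kappa>0$,
$$
\int_s^\infty\gamma(z)\,dz\le\kappa\,\gamma(s)\qquad\forall s\ge0.\tag{1}
$$
- **Width:** $\eta\in(0,\frac12]$. We set $\gamma_\eta:=\eta^{-1}\gamma(\cdot/\eta)$ and $\sigma_\eta:=\eta\log(1/\eta)$.
- **Initial datum:** $u_0:\mathbb R\to[-m,m]$ is a Borel function, and $U_0(x):=\int_0^xu_0$.

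The *exponential kernel* is $\gamma(s)=\frac12e^{-|s|}$, for which $\kappa=1$. Given $L,d\ge0$, we say that $u_0$ is *of class $(L,d)$* if
$$
u_0(y')-u_0(y)\le L(y'-y)+d\qquad\forall y\le y'.
$$
The letter $C$ denotes constants depending only on $\gamma$, $m$ and $T$.

**Remark 1 (Scope of Assumption 1).** For a monotone kernel supported in $[-\kappa,\kappa]$, condition (1) is automatic. For a log-concave kernel it holds with $\kappa=1/(2\gamma(0))$, since $\gamma(0)\gamma(s+z)\le\gamma(s)\gamma(z)$ for $s,z\ge0$. It is an integrated form of the condition $\gamma\le\kappa|\gamma'|$ used for traffic models in [8], which the Gaussian violates. We will use
$$
\int|\gamma'|=2\gamma(0),\qquad\int|s|\,|\gamma'(s)|\,ds=1,\qquad\int|s|\,\gamma(s)\,ds\le\kappa .
$$

**Nonlocal problem (The Leray–Burgers equation).**
$$
\partial_tu_\eta+W_\eta\,\partial_xu_\eta=0,\qquad W_\eta:=\gamma_\eta*u_\eta,\qquad u_\eta(0,\cdot)=u_0.\tag{2}
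$$

**Local problem (Burgers' equation).**
$$
\partial_tu+\partial_x\big(\tfrac12u^2\big)=0,\qquad u(0,\cdot)=u_0.\tag{3}
$$

## 3. Well-posedness of the (non)local equations

**Definition 1 (Entropy solution).** A bounded weak solution $u_*\in C([0,T];L^1_{\rm loc}(\mathbb R))$ of (3) is an entropy solution if $\partial_xu_*(t,\cdot)\le1/t$ in distributions for every $t>0$.

The following facts are classical; see [13, §§3.3–3.4] and [12, Chapters VI and XI].

**Theorem 3.1 (Existence, uniqueness and the Hopf–Lax formula).** *Problem (3) has a unique entropy solution $u_*$. It satisfies $|u_*|\le m$ and $u_*=\partial_xU_*$, where*
$$
U_*(t,x):=\min_{y\in\mathbb R}\Big\{U_0(y)+\frac{(x-y)^2}{2t}\Big\},\qquad U_*(0,\cdot):=U_0.\tag{4}
$$
*The function $U_*$ is Lipschitz and $\partial_tU_*+\frac12u_*^2=0$ a.e. The minimum is attained with $|x-y|\le mt$.*

If $u_0$ is of class $(L,0)$, then also $\partial_xu_*\le L$. Indeed, $U_*(t,x)-\frac L2x^2$ is then the infimum over $z$ of the concave functions $x\mapsto U_0(x-z)+\frac{z^2}{2t}-\frac L2x^2$.

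**Definition 2 (Solution of the nonlocal problem).** A function $u_\eta$ solves (2) if $W_\eta=\gamma_\eta*u_\eta$ and $\partial_xW_\eta$ are bounded and continuous on $\Omega_T$, and
$$
u_\eta(t,x)=u_0(Y_\eta(t,x)).
$$
Here $Y_\eta(t,\cdot)$ is the inverse of the flow $X_\eta(t,\cdot)$ given by $\partial_tX_\eta=W_\eta(t,X_\eta)$, $X_\eta(0,y)=y$.

The flow is $C^1$, with Jacobian bounded above and below. Hence $u_\eta\in C([0,T];L^1_{\rm loc})$, and a change of variables gives
$$
\partial_tu_\eta+\partial_x(W_\eta u_\eta)=u_\eta\,\partial_xW_\eta\tag{5}
$$
in distributions. Conversely, bounded solutions of (5) in $C([0,T];L^1_{\rm loc})$ have the above form a.e., by uniqueness for linear transport with Lipschitz velocity.

Related well-posedness results appear in [2, 11, 14, 18]. We include a proof because our data are only bounded.

**Theorem 3.2 (Existence and uniqueness for the nonlocal problem).** *Under Assumption 1, problem (2) has exactly one solution.*

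*Proof.* In this proof constants may depend on $\eta$. Let $\mathcal B$ be the set of functions $W$ on $\Omega_T$ such that $W$ and $\partial_xW$ are continuous and
$$
|W|\le m,\qquad|\partial_xW|\le m\|\gamma_\eta'\|_{L^1},\qquad\operatorname{Lip}\big(\partial_xW(t,\cdot)\big)\le m|\gamma_\eta'|_{TV}.
$$
It is complete for the norm $\sup_te^{-\beta t}\|W(t,\cdot)\|_{W^{1,\infty}}$. The flow $X$ of $W\in\mathcal B$ has Jacobian $J=\exp\int_0^t\partial_xW(s,X)\,ds\in[1/C,C]$. Define
$$
\mathcal FW(t,x):=\int\gamma_\eta(x-X(t,y))\,u_0(y)J(t,y)\,dy=\big(\gamma_\eta*u_0(Y(t,\cdot))\big)(x).
$$
This function obeys the three bounds above. For a second element $\tilde W$, Gronwall's inequality gives
$$
h:=\|(X-\tilde X)(t)\|_\infty+\|(J-\tilde J)(t)\|_\infty\le C\int_0^t\|(W-\tilde W)(s)\|_{W^{1,\infty}}\,ds .
$$
For $\psi\in\{\gamma_\eta,\gamma_\eta'\}$ we have $\int|\psi(x-\tilde X)|\,|J-\tilde J|\,dy\le Ch$ and
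$$
\int|\psi(x-X)-\psi(x-\tilde X)|\,J\,dy\le\int|D\psi|([z-h,z+h])\,dz=2h|\psi|_{TV}.
$$
Thus $\|(\mathcal FW-\mathcal F\tilde W)(t)\|_{W^{1,\infty}}\le Ch$. The same estimate, applied to one flow at two times, gives continuity in $t$. So $\mathcal F$ maps $\mathcal B$ into itself and is a contraction for large $\beta$. Its fixed points correspond exactly to solutions. ∎

When $\eta$ is fixed, we drop it from the notation for the solution. We introduce the scaled slope and the accumulated compression,
$$
P:=\eta\,\partial_xW,\qquad\Lambda(t,x):=\eta\log\partial_xY(t,x)=-\int_0^tP\big(s,X(s,Y(t,x))\big)\,ds.\tag{6}
$$
Note that $|P|\le2m\gamma(0)$, $|\Lambda|\le C$ and $|Y(t,x)-x|\le mt$. Inside a shock $\Lambda$ can be of order one, but it is small on average.

**Lemma 3.3 (Averaged compression).** *Let $\phi:=\gamma+|\gamma'|$ and $\phi_\eta:=\eta^{-1}\phi(\cdot/\eta)$. Then $\phi_\eta*\Lambda^+\le C\sigma_\eta$ on $\Omega_T$. In particular, for each $(t,x)$ there is $z$ with $|z-x|\le\eta$ and $\Lambda(t,z)\le C\sigma_\eta$.*

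*Proof.* The set $|z-x|>1$ contributes at most $C\int_{|s|>1/\eta}\phi\le C\eta$ to the convolution. Since $(\log a)^+\le\log(1/\eta)+\eta a$, we have $\Lambda^+\le\sigma_\eta+\eta^2\partial_xY$. The set $|z-x|\le1$ therefore contributes at most
$$
\sigma_\eta\|\phi\|_{L^1}+\eta\|\phi\|_{L^\infty}(2+2mT).
$$
The last claim follows from $\int_{-1}^1\phi>0$. ∎

Next we write (2) in conservation form. For bounded $v$ let
$$
B[v](x):=\iint_{a<x<b}|\gamma_\eta'(b-a)|\,v(a)v(b)\,da\,db .
$$
The weight has marginals $\gamma_\eta(x-a)$ on $a<x$ and $\gamma_\eta(x-b)$ on $b>x$, and total mass $\frac12$. Hence, for constants $c$,
$$
B[v-c]=B[v]-c\,\gamma_\eta*v+\tfrac12c^2.\tag{7}
$$

**Lemma 3.4 (The primitive).** *There is a Lipschitz function $U=U_\eta$ with $U(0,\cdot)=U_0$, $\partial_xU=u$ and $\partial_tU=B[u]-Wu$. It satisfies*
$$
\partial_tU+\tfrac12u^2=B[u(t,\cdot)-u(t,x)](x)\quad\text{a.e.}\tag{8}
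$$
*With $R(t,x):=-B[u(t,\cdot)-W(t,x)](x)$, we have for all $(t,y)$*
$$
U(t,X(t,y))=U_0(y)+\int_0^t\Big(\tfrac12|\partial_sX(s,y)|^2-R(s,X(s,y))\Big)\,ds.\tag{9}
$$

*Proof.* Differentiating the limits of integration gives $\partial_xB[v]=v\,(\gamma_\eta'*v)$ a.e. So (5) reads $\partial_tu+\partial_x(Wu-B[u])=0$, which defines $U$. Identity (8) is (7) with $c=u(t,x)$.

With $c=W(t,x)$ we get $\partial_tU+W\partial_xU=B[u]=\frac12W^2-R$ a.e. The chain rule yields (9) for a.e. $y$, and both sides of (9) are continuous. ∎

We set $\bar U:=\gamma_\eta*U$. Then $\partial_x\bar U=W$ and $|\bar U-U|\le\kappa m\eta$.

## 4. The singular limit problem, or nonlocal approximation of Burgers' equation

We first prove one-sided bounds (Theorems 4.4 and 4.5). They allow us to compare $U_\eta$ with the Hopf–Lax function (Theorem 4.6). The convergence results are collected in Section 4.3.

### 4.1. One-sided bounds uniform in the width of the kernel

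Following [4, 6], we begin with an equation that involves only the nonlocal term.

**Lemma 4.1 (Equations satisfied by the nonlocal term).** *For the exponential kernel, $|P|\le m$, $|\partial_xP|\le2m/\eta$ and $R=\frac12P^2$. Moreover,*
$$
\partial_t\bar U+\tfrac12W^2=-\tfrac32\,\gamma_\eta*P^2,\tag{10}
$$
$$
\partial_tP+W\partial_xP=\frac1{2\eta}\big(P^2-3\,\gamma_\eta*P^2\big).\tag{11}
$$

*Proof.* Convolution with $\gamma_\eta$ inverts $1-\eta^2\partial_x^2$, so
$$
u=W-\eta^2\partial_x^2W=W-\eta\,\partial_xP\quad\text{a.e.}\tag{12}
$$
This gives the bound on $\partial_xP$, while $|P|\le2m\gamma(0)=m$. The one-sided averages of $u$ are
$$
\frac1\eta\int_x^\infty e^{(x-b)/\eta}u(t,b)\,db=W+P,\qquad\frac1\eta\int_{-\infty}^xe^{(a-x)/\eta}u(t,a)\,da=W-P .
$$
The weight in $B$ factorizes, so $B[u]=\frac12(W^2-P^2)$ and $R=\frac12P^2$. By (12),
$$
\partial_tU=-\tfrac12W^2+\eta^2W\partial_x^2W-\tfrac12P^2=-(1-\eta^2\partial_x^2)\big(\tfrac12W^2\big)-\tfrac32P^2 .
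$$
Convolving with $\gamma_\eta$ gives (10). To obtain (11), apply $\eta\partial_x^2$ to (10) and use $\eta^2\partial_x^2(\gamma_\eta*P^2)=\gamma_\eta*P^2-P^2$. ∎

**Remark 2 (Relation to wave breaking).** With this kernel, (2) is the member $b=0$ of the family studied in [15]. Riccati equations like (11) are a standard tool for such equations [10], and they have been combined with powers of the Jacobian in [20]. There they serve to decide whether solutions break down. Here they yield bounds that are uniform in $\eta$.

**Lemma 4.2 (Compression is irreversible).** *For the exponential kernel, $P(t,X(t,y))>0$ implies $P(s,X(s,y))>0$ for all $s\in[0,t]$.*

*Proof.* By Lemma 4.1, $P$ is Lipschitz on $\Omega_T$ and the right-hand side of (11) is continuous. So (11) can be integrated along almost every characteristic, and by continuity along every one. Thus $q(s):=P(s,X(s,y))$ satisfies $q'\le q^2/(2\eta)$. Consequently
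$$
q(s)\exp\Big(-\frac1{2\eta}\int_0^sq\Big)
$$
is nonincreasing in $s$. ∎

The next lemma estimates $P$ from the values of $u$ on a single interval.

**Lemma 4.3 (Localized bound on the slope).** *Let the kernel be exponential. Fix $t$ and $a<x<b$, and suppose that $u(t,z')-u(t,z)\le L(z'-z)+d$ for $a<z\le z'<b$. Then*
$$
P(t,x)\le L\eta+\tfrac d2+P^+(t,a)\,e^{-(x-a)/\eta}+P^+(t,b)\,e^{-(b-x)/\eta}.
$$

*Proof.* We omit $t$. Let $g$ solve $g-\eta^2g''=\eta\delta_x$ with $g(a)=g(b)=0$. Explicitly,
$$
g(z)=\frac{\sinh\frac{\min\{z,x\}-a}\eta\,\sinh\frac{b-\max\{z,x\}}\eta}{\sinh\frac{b-a}\eta}.
$$
Then $0\le g(z)\le\frac12e^{-|z-x|/\eta}$, and
$$
0\le\eta g'(a)\le e^{-(x-a)/\eta},\qquad0\le-\eta g'(b)\le e^{-(b-x)/\eta}.
$$
Multiplying (12) by $g'$ and integrating by parts gives
$$
P(x)=-\int_a^bg'u\,dz+\eta g'(a)P(a)-\eta g'(b)P(b).
$$
The function $g$ is strictly increasing on $[a,x]$ and strictly decreasing on $[x,b]$. Write $\{g>s\}=(a_s,b_s)$ and substitute $s=g(z)$ on both pieces:
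$$
-\int_a^bg'u\,dz=\int_0^{g(x)}\big(u(b_s)-u(a_s)\big)\,ds\le L\int_a^bg+d\,g(x)\le L\eta+\tfrac d2 .\qquad∎
$$

**Theorem 4.4 (One-sided bounds for the exponential kernel).** *Let the kernel be exponential.*

*(a) If $u_0$ is of class $(L,d)$, then $P\le L\eta+d/2$ on $\Omega_T$. In particular, $\partial_xW_\eta\le L$ when $d=0$.*

*(b) Let $y\in\mathbb R$, $\delta>0$, $N\ge1$ and*
$$
\omega:=\sup\{u_0(y_2)-u_0(y_1):\ y-\delta\le y_1\le y_2\le y+\delta\}.
$$
*Then*
$$
\int_0^T\big(P^+(t,X(t,y))\big)^2dt\le4mN\eta\Big(\log\frac{N\eta}\delta\Big)^++T\Big(\frac\omega2+2me^{-N}\Big)^2 .
$$

*Proof.* Let $N\ge1$, and consider a point $x=X(t,y)$ with $P(t,x)>0$. Let $(a,b)$ be the connected component containing $x$ of the set
$$
\{z:\ P(t,z)>0,\ |z-x|<N\eta\}.
$$
At each endpoint, either $P$ vanishes or the distance to $x$ equals $N\eta$. So the two boundary terms in Lemma 4.3 sum to at most $2me^{-N}$. With $I:=Y(t,(a,b))$, Lemma 4.2 gives
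$$
P(s,X(s,y'))>0\qquad\forall s\in[0,t],\ y'\in I.\tag{13}
$$

(a) By (6) and (13), $\partial_xY(t,\cdot)\le1$ on $(a,b)$. Hence $u(t,\cdot)=u_0(Y(t,\cdot))$ satisfies the hypothesis of Lemma 4.3, and $P(t,x)\le L\eta+d/2+2me^{-N}$. Now let $N\to\infty$.

(b) Put $q(s):=P(s,X(s,y))$ and $A(t):=\int_0^t(q^+)^2$. For $y'\in I$ let $\ell(s):=|X(s,y')-X(s,y)|$. The derivative $\ell'$ equals $\eta^{-1}$ times the integral of $P$ between the two characteristics. By (13), $\ell$ is nondecreasing on $[0,t]$, so $\ell\le N\eta$ there. Using (13), $|\partial_xP|\le2m/\eta$ and $0<q\le m$, we obtain on $[0,t]$
$$
\ell'\ge\frac1\eta\int_0^\ell\Big(q-\frac{2mz}\eta\Big)^+dz\ge\frac\ell{N\eta^2}\int_0^{N\eta}\Big(q-\frac{2mz}\eta\Big)^+dz=\frac{q^2}{4mN\eta}\,\ell .
$$
The second inequality holds because the integrand is nonincreasing in $z$. It follows that
$$
|y'-y|\le N\eta\exp\Big(-\frac{A(t)}{4mN\eta}\Big).
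$$
If $A(t)\ge A_0:=4mN\eta\,(\log(N\eta/\delta))^+$, then $I\subset[y-\delta,y+\delta]$. In that case Lemma 4.3, with $L=0$ and $d=\omega$, gives $q(t)\le\omega/2+2me^{-N}$.

We have shown that $A'\le(\omega/2+2me^{-N})^2$ at every time at which $A\ge A_0$. The claim follows by integration. ∎

Lemma 4.2 relies on the exponential identity. For other kernels we show instead that $u-Lx$ stays close, on average, to a nonincreasing function.

**Theorem 4.5 (One-sided bounds for general kernels).** *Let Assumption 1 hold. There is $C_0=C_0(\gamma,m,T)$ with the following property. Let $u_0$ be of class $(L,d)$ and set*
$$
\mathcal E:=C_0e^{C_0L}(d+\sigma_\eta).
$$
*Then $u(t,x)=Lx+h(t,x)+r(t,x)$, where $h(t,\cdot)$ is nonincreasing and, on $\Omega_T$,*
$$
L\eta+\gamma_\eta*|r|\le\mathcal E,\tag{14}
$$
$$
\int\gamma_\eta(x-z)\,|u(t,z)-W(t,x)|\,dz\le-2\kappa P(t,x)+\mathcal E.\tag{15}
$$

*Proof. Step 1: the decomposition.* Define
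$$
f_\pm:=u-Lx\pm\kappa L\Lambda,\qquad\mu(t):=\sup_{x\le x'}\big(f_-(t,x')-f_+(t,x)\big)^+ .
$$
Along characteristics,
$$
\frac d{dt}f_\pm=-L\,(W\pm\kappa P).\tag{16}
$$
These derivatives are bounded and characteristics keep their order. Hence $\mu$ is finite and Lipschitz, with $\mu(0)\le d$.

The function $h(t,x):=\inf_{z\le x}f_+(t,z)$ is nonincreasing in $x$ and satisfies
$$
f_--\mu\le h\le f_+.\tag{17}
$$
Therefore $r:=u-Lx-h$ obeys $|r|\le\mu+\kappa L\Lambda^+$. Lemma 3.3 gives
$$
E(t):=L\eta+\sup_x\,(\phi_\eta*|r|)(t,x)\le C\big(\mu(t)+L\sigma_\eta\big).\tag{18}
$$

*Step 2: compression controls oscillation.* Fix $(t,x)$ and put $H(s):=h(t,x-\eta s)-h(t,x+\eta s)$ for $s>0$. This function is nonnegative, nondecreasing and of at most linear growth. Its superlevel sets are half-lines, and (1) says that $\int_s^\infty\gamma\le\kappa\int_s^\infty|\gamma'|$. Hence
$$
\int\gamma_\eta(x-z)\,|h(t,z)-h(t,x)|\,dz=\int_0^\infty\gamma H\,ds\le\kappa\int_0^\infty|\gamma'|H\,ds .
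$$
On the other hand,
$$
P=L\eta-\int_0^\infty|\gamma'|H\,ds+\eta\,\gamma_\eta'*r,
$$
so $\int_0^\infty|\gamma'|H\,ds\le-P+E$. With $c(t,x):=Lx+h(t,x)$ we conclude that
$$
|W-c|(t,x)\le\int\gamma_\eta(x-z)\,|u(t,z)-c(t,x)|\,dz\le-\kappa P(t,x)+(2\kappa+1)E(t).\tag{19}
$$
In particular, $W+\kappa P\le c+CE$ and $W-\kappa P\ge c-CE$.

*Step 3: Gronwall's inequality.* Let $x(t)\le x'(t)$ be two characteristics, and set $\Phi(t):=f_-(t,x'(t))-f_+(t,x(t))$. By (16), (19) and (17),
$$
\frac{d\Phi}{dt}\le L\big(c(t,x)-c(t,x')+CE\big)\le L\big(h(t,x)-h(t,x')+CE\big)\le L(-\Phi+\mu+CE).
$$
By (18), $\frac d{dt}\Phi^+\le CL(\mu+L\sigma_\eta)$ a.e. Integrating and taking the supremum over all pairs gives
$$
\mu(t)\le d+CL\int_0^t\big(\mu(s)+L\sigma_\eta\big)\,ds .
$$
Thus $\mu+L\sigma_\eta\le e^{CL}(d+L\sigma_\eta)$, and so $E\le Ce^{CL}(d+\sigma_\eta)$. For $C_0$ large this gives (14), and (15) follows from (19) by the triangle inequality. ∎

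### 4.2. Entropy admissibility

We identify the limit by comparing (9) directly with (4). Primitives are also used in [16], where the nonlocal equation is monotone. Here the one-sided bounds take the place of monotonicity.

**Theorem 4.6 (Distance to the Hopf–Lax function).**

*(a) For the exponential kernel, any bounded datum and all $(t,x)\in\Omega_T$,*
$$
|U_\eta-U_*|(t,x)\le C\sigma_\eta+m\sup_{|y-x|\le mT+1}\int_0^TP^+(s,X(s,y))\,ds .
$$

*(b) For every kernel as in Assumption 1 and $u_0$ of class $(L,d)$,*
$$
\|U_\eta-U_*\|_{L^\infty(\Omega_T)}\le Ce^{CL}(d+\sigma_\eta).
$$

*Proof. Lower bounds.* By the Cauchy–Schwarz inequality, $\int_0^t|\partial_sX|^2ds\ge(X(t,y)-y)^2/t$. So (9) and (4) give
$$
(U-U_*)(t,z)\ge-\int_0^tR(s,X(s,y))\,ds,\qquad y:=Y(t,z).
$$
In case (a), $R=\frac12P^2\le\frac m2|P|=mP^+-\frac m2P$. By (6), the integral is at most
$$
m\int_0^TP^+(s,X(s,y))\,ds+\tfrac m2\Lambda(t,z).
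$$
In case (b), we bound one factor in the definition of $R$ by $2m$ and use (15). This gives $R\le-4m\kappa P+2m\mathcal E$, so the integral is at most $4m\kappa\Lambda(t,z)+2mT\mathcal E$.

Given $x$, choose $z$ as in Lemma 3.3. Then $|y-x|\le mT+1$. Both lower bounds follow, since $U-U_*$ is $2m$-Lipschitz in space.

*Upper bounds.* We claim that
$$
\partial_t\bar U+\tfrac12(\partial_x\bar U)^2\le\theta\quad\text{a.e.},\tag{20}
$$
with $\theta=0$ in case (a) and $\theta=C\mathcal E$ in case (b). Case (a) follows from (10).

In case (b), fix $t$ and let $a<x<b$. As $h$ is nonincreasing,
$$
u(x)-u(a)\le L(x-a)+|r(x)|+|r(a)|,\qquad u(b)-u(x)\le L(b-x)+|r(x)|+|r(b)| .
$$
If the product $(u(a)-u(x))(u(b)-u(x))$ is positive, then one of these two left-hand sides is positive, and the product is at most $2m$ times that side. In all cases the product is at most $2m$ times the sum of the two right-hand sides. By (8) and (14),
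$$
\partial_tU+\tfrac12u^2\le2m\big(\kappa L\eta+|r|+\gamma_\eta*|r|\big)\le2m|r|+C\mathcal E .
$$
Convolving with $\gamma_\eta$, and using (14) and $W^2\le\gamma_\eta*u^2$, proves (20).

By convexity, (20) is preserved by mollification in $(t,x)$. A smooth function satisfying (20) grows at rate at most $\theta+v^2/2$ along a line of speed $v$. Removing the mollification, we obtain for all $x,y$ and $t>0$
$$
\bar U(t,x)\le\bar U(0,y)+\frac{(x-y)^2}{2t}+\theta t .
$$
Minimizing over $y$ and using $|\bar U-U|\le\kappa m\eta$ gives $U\le U_*+2\kappa m\eta+\theta T$. ∎

### 4.3. Main theorems and some corollaries

**Lemma 4.7 (Compactness).** *Let $u_0$ have one-sided limits at every point, and suppose that $U_\eta\to U_*$ locally uniformly on $\Omega_T$. Then $u_\eta\to u_*$ and $W_\eta\to u_*$ in $C([0,T];L^1_{\rm loc}(\mathbb R))$.*

*Proof.* On $[-\rho-mT,\rho+mT]$ the datum is a uniform limit of step functions $v_k$. Since $Y_\eta(t,\cdot)$ is increasing, the variation of $v_k(Y_\eta(t,\cdot))$ on $[-\rho,\rho]$ is at most that of $v_k$. By Helly's theorem, the family $\{u_\eta(t,\cdot)\}_{t,\eta}$ is totally bounded in $L^1(-\rho,\rho)$.

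Let $\eta_n\to0$ and $t_n\to t$. The convergence of the primitives shows that $u_{\eta_n}(t_n,\cdot)$ tends to $u_*(t,\cdot)$ weakly, and hence in $L^1_{\rm loc}$. As $u_*$ is continuous in time, the claim for $u_\eta$ follows. For $W_\eta$, write $W_\eta-u_*=\gamma_\eta*(u_\eta-u_*)+(\gamma_\eta*u_*-u_*)$. ∎

In the main result the data may depend on $\eta$. Upward jumps have to be excluded only on exponentially small scales.

**Theorem 4.8 (Convergence to the entropy solution: exponential kernel).** *Let the kernel be exponential, and let $u_\eta$ solve (2) with Borel data $u_{0,\eta}:\mathbb R\to[-m,m]$. Assume that $u_{0,\eta}\overset*\rightharpoonup u_0$ in $L^\infty(\mathbb R)$ and that, for all $\lambda,\rho>0$,*
$$
\lim_{\eta\to0}\ \sup\big\{u_{0,\eta}(y')-u_{0,\eta}(y):\ |y|\le\rho,\ 0\le y'-y\le e^{-\lambda/\eta}\big\}=0.\tag{21}
$$
*Then $U_\eta\to U_*$ locally uniformly, so $u_\eta(t,\cdot)\overset*\rightharpoonup u_*(t,\cdot)$ for every $t\in[0,T]$. Moreover, $W_\eta\to u_*$ and $P_\eta\to0$ in $L^2_{\rm loc}(\Omega_T)$.*

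*Proof.* Theorem 4.4(b) with $\delta=\frac12e^{-\lambda/\eta}$, together with (21), gives
$$
\limsup_{\eta\to0}\ \sup_{|y|\le\rho}\int_0^T\big(P_\eta^+(t,X_\eta(t,y))\big)^2dt\le4mN\lambda+4m^2Te^{-2N}.
$$
Letting $\lambda\to0$ and then $N\to\infty$ shows that the left-hand side vanishes.

Let $U_{*,\eta}$ be the function (4) for the datum $u_{0,\eta}$. By Theorem 4.6(a) and the Cauchy–Schwarz inequality, $U_\eta-U_{*,\eta}\to0$ locally uniformly. Also $U_{*,\eta}\to U_*$ locally uniformly, because the primitives of the data converge locally uniformly and the minimizers lie within distance $mT$ of $x$. This proves the first claim, and shows that $W_\eta\overset*\rightharpoonup u_*$.

Now integrate (10) over $Q:=[0,T]\times[-\rho,\rho]$, with $\rho\ge1$:
$$
\iint_Q\big(W_\eta^2+3\,\gamma_\eta*P_\eta^2\big)=2\int_{-\rho}^\rho\big(\bar U_\eta(0,x)-\bar U_\eta(T,x)\big)\,dx\longrightarrow\iint_Qu_*^2 .
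$$
The limit uses $\partial_tU_*=-\frac12u_*^2$. By weak lower semicontinuity, $\|W_\eta\|_{L^2(Q)}\to\|u_*\|_{L^2(Q)}$ and $\iint_Q\gamma_\eta*P_\eta^2\to0$. The first fact gives strong convergence of $W_\eta$. The second gives $P_\eta\to0$ in $L^2(Q)$, since $\gamma_\eta*\mathbf 1_{[-\rho,\rho]}\ge\frac14$ on $[-\rho,\rho]$. ∎

**Corollary 4.9 (Continuous data and the exact criterion).** *Let the kernel be exponential, and let $u_0$ be bounded with one-sided limits at every point. Then $u_\eta\to u_*$ in $C([0,T];L^1_{\rm loc}(\mathbb R))$ if and only if*
$$
u_0(y-)\ge u_0(y+)\qquad\forall y\in\mathbb R .
$$
*In that case $W_\eta\to u_*$ in the same space. In particular, convergence holds for every bounded continuous datum.*

*Proof.* Necessity is shown in Example 1 below. For sufficiency, change $u_0$ on a countable set so that it is right-continuous. This does not affect $W_\eta$, and changes $u_\eta(t,\cdot)$ only on a null set.

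If $y_n\le y_n'$ both tend to $y$, then every limit point of $u_0(y_n')-u_0(y_n)$ is either $0$ or $u_0(y+)-u_0(y-)\le0$. By compactness, (21) holds for $u_{0,\eta}=u_0$. Theorem 4.8 and Lemma 4.7 now apply. ∎

**Corollary 4.10 (Filtered data).** *Let the kernel be exponential and $u_0\in L^\infty(\mathbb R)$. Let $u_\eta$ solve (2) with datum $\gamma_\eta*u_0$. Then $u_\eta\to u_*$ and $W_\eta\to u_*$ in $L^1_{\rm loc}(\Omega_T)$.*

*Proof.* The data are $(m/\eta)$-Lipschitz, so (21) holds and Theorem 4.8 applies. It remains to show that $v_\eta:=W_\eta-u_\eta=\eta\,\partial_xP_\eta$ tends to zero.

Since $Y_\eta(t,\cdot)$ is increasing and $|Y_\eta-x|\le mT$, the variation of $v_\eta(t,\cdot)$ on $[-\rho,\rho+1]$ is at most $C(1+\rho)/\eta$. For $\tau\in(0,1)$, the mean of $v_\eta(t,\cdot)$ over $[x,x+\tau\eta]$ equals $(P_\eta(t,x+\tau\eta)-P_\eta(t,x))/\tau$. Therefore
$$
\|v_\eta\|_{L^1((0,T)\times(-\rho,\rho))}\le C(1+\rho)\tau+\frac2\tau\|P_\eta\|_{L^1((0,T)\times(-\rho,\rho+1))}.
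$$
Let $\eta\to0$ and then $\tau\to0$. ∎

**Theorem 4.11 (Convergence to the entropy solution: general kernels).** *Let Assumption 1 hold, and let $u_0$ be of class $(L,0)$. Then, for every $\rho\ge1$,*
$$
\sup_{t\in[0,T]}\Big(\|(u_\eta-u_*)(t)\|_{L^2(-\rho,\rho)}+\|(W_\eta-u_*)(t)\|_{L^2(-\rho,\rho)}\Big)\le Ce^{CL}\sqrt{\rho\,\eta\log(1/\eta)} .
$$

*Proof.* A function of class $(L,0)$ bounded by $m$ has variation at most $2L\ell+2m$ on any interval of length $\ell$. Hence $u_*(t,\cdot)$ and $u_\eta(t,\cdot)=u_0(Y_\eta(t,\cdot))$ have variation at most $C(1+L)\rho$ on every interval of length $2\rho$. By averaging, so does $W_\eta(t,\cdot)$.

Let $F$ be either $(U_\eta-U_*)(t,\cdot)$ or $(\bar U_\eta-U_*)(t,\cdot)$. Integration by parts gives
$$
\int_{-\rho}^\rho|F'|^2\le\|F\|_{L^\infty}\big(4m+|F'|_{TV(-\rho,\rho)}\big).
$$
Finally, $\|F\|_{L^\infty}\le Ce^{CL}\sigma_\eta$ by Theorem 4.6(b). ∎

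**Corollary 4.12 (Generic continuous data).** *The space of bounded uniformly continuous functions, with the supremum norm, contains a dense $G_\delta$ set of data for which $u_\eta,W_\eta\to u_*$ in $C([0,T];L^1_{\rm loc}(\mathbb R))$, for every $T$ and every kernel as in Assumption 1.*

*Proof.* Let $d_L(u_0)$ be the least $d$ such that $u_0$ is of class $(L,d)$. It depends continuously on $u_0$. The set
$$
\bigcap_{n\in\mathbb N}\ \bigcup_{L\ge0}\big\{u_0:\ e^{nL}d_L(u_0)<1/n\big\}
$$
is therefore a $G_\delta$. It is dense because it contains all bounded Lipschitz functions. For $u_0$ in this set, Theorem 4.6(b) gives
$$
\limsup_{\eta\to0}\|U_\eta-U_*\|_{L^\infty}\le\inf_{L\ge0}Ce^{CL}d_L(u_0)=0 .
$$
Lemma 4.7 concludes the proof. ∎

**Remark 3 (Hölder data).** For the exponential kernel, Theorems 4.4(a) and 4.6(a) give the better bound $\|U_\eta-U_*\|_{L^\infty}\le C(d+L\eta+\sigma_\eta)$. A bounded $\alpha$-Hölder datum with constant $K$, where $0<\alpha<1$, is of class $(K\eta^{\alpha-1},K\eta^\alpha)$. The primitives then converge at rate $\eta^\alpha$.

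## 5. Explicit examples

**Example 1 (Upward jumps persist).** Take any kernel as in Assumption 1, and suppose that $j:=u_0(0+)-u_0(0-)>0$. Choose $\rho>0$ such that $u_0\le u_0(0-)+j/4$ on $(-\rho,0)$ and $u_0\ge u_0(0+)-j/4$ on $(0,\rho)$.

Fix $0<t<\min\{T,\rho/(4m)\}$ and put $\xi_\eta:=X_\eta(t,0)\in[-mt,mt]$. Points within $\rho/2$ of $\xi_\eta$ originate in $(-\rho,\rho)$. Hence
$$
u_\eta(t,\cdot)\le u_0(0-)+\tfrac j4\ \text{ on }(\xi_\eta-\tfrac\rho2,\xi_\eta),\qquad u_\eta(t,\cdot)\ge u_0(0+)-\tfrac j4\ \text{ on }(\xi_\eta,\xi_\eta+\tfrac\rho2).
$$
Every weak-$*$ limit point of $u_\eta(t,\cdot)$ inherits these bounds around a limit point of $\xi_\eta$, and so violates $\partial_xu\le1/t$. Thus no subsequence converges to $u_*(t,\cdot)$, even weakly.

**Example 2 (The exponential scale in (21) is sharp).** Take the exponential kernel, fix $\lambda_0>0$, and let
$$
u_{0,\eta}(y):=\max\big\{-1,\min\{1,e^{\lambda_0/\eta}y\}\big\}.
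$$
Condition (21) holds exactly for $\lambda>\lambda_0$. By uniqueness the solution is odd, and $|\partial_xW_\eta|\le1/\eta$. Hence $u_\eta(t,x)=\operatorname{sgn}x$ for $|x|\ge e^{(t-\lambda_0)/\eta}$. For $t<\lambda_0$ the limit is the inadmissible jump.

**Example 3 (The rate).** For $u_0=-\operatorname{sgn}$, which is of class $(0,0)$, we have $u_\eta=u_*=u_0$. Moreover,
$$
\|(W_\eta-u_*)(t)\|_{L^2(-\rho,\rho)}^2=8\eta\int_0^{\rho/\eta}\Big(\int_s^\infty\gamma\Big)^2ds .
$$
So the rate for $W_\eta$ in Theorem 4.11 is optimal up to the logarithm.

## 6. Conclusions and open problems

With the exponential kernel, the Leray regularization selects the entropy solution of Burgers' equation for every bounded continuous datum. Among bounded data with one-sided limits, the only obstruction is an upward jump that is present from the start. The mechanism is the irreversibility of compression, which becomes visible once the equation is written in the nonlocal term alone.

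For the other kernels of Assumption 1 we have covered one-sided Lipschitz data and generic uniformly continuous data. Arbitrary continuous data remain open for these kernels, since the constant in Theorem 4.5 grows exponentially in $L$. Our arguments also leave out discontinuous, heavy-tailed and sign-changing kernels. Finally, we do not know whether the logarithm in Theorem 4.11 can be removed.
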